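\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\koniec}{\begin{flushright} $\Box$ \end{flushright}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\def\p{\partial}
\def\OO{\mathcal{O}}
\def\ZZ{\mathcal{Z}}
\def\KK{\mathcal{K}}

\title{Jumping lines and zeros of a twistor vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dunajski, Gundry and Tod on twistor
lines whose normal bundle jumps from $\OO(1)\oplus\OO(1)$ to
$\OO(k)\oplus\OO(2-k)$ along an orbit of a tri--holomorphic Killing vector.
Both normal bundles are found by counting the zeros of one vector field on the
twistor space. The same count shows which intermediate jumps occur.
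\end{abstract}
\maketitle

\section{Introduction}
Penrose \cite{penrose} showed how to recover an anti--self--dual (ASD)
Ricci--flat metric from a complex three--fold $\ZZ$ fibred over $\CP^1$. The
metric lives on the space of sections with normal bundle $\OO(1)\oplus\OO(1)$.
A limit of such sections can have a different normal bundle, and is then called
a jumping line.

The jump to $\OO(2)\oplus\OO$ underlies the folded hyper--K\"ahler metrics of
Hitchin \cite{H}, and its hypercomplex counterpart is studied in \cite{BP}.
Dunajski, Gundry and Tod \cite[Theorem 3.1]{DGT} found jumps of every size. In
their examples the normal bundle becomes $\OO(k)\oplus\OO(2-k)$ along a curve
which is preserved by a tri--holomorphic Killing vector. A Newtonian analogue
of the case $k=3$ appears in \cite{G}.

The proof in \cite{DGT}, which is the only earlier one known to us, starts by
describing the space of sections by quadratic equations. The conformal
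structure is extracted from a resultant, and a conformal symmetry is read off
and lifted to a vector field $\KK$ on $\ZZ$. The jump is then located by a
separate calculation with splitting matrices. That the generic normal bundle is
$\OO(1)\oplus\OO(1)$ is stated in that proof without further argument.

The point of this note is that $\KK$ can be written down at the start, and that
it determines the normal bundles by itself: if $\KK$ has $m\geq 1$ zeros on a
section, the normal bundle is $\OO(m)\oplus\OO(2-m)$. It remains to exhibit
sections with $m=1$ converging to one with $m=k$. The equations of the moduli
space, the resultant, the lifting step and the splitting matrices are not
needed, and both sides of the jump are proved at once.

The twistor space and the field $\KK$ are those of \cite{DGT}. The rule for
counting zeros is a standard step in the proof of the Birkhoff--Grothendieck
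theorem \cite{Gr}. In twistor theory, zeros of normal fields have been used to
tell $\OO(2)\oplus\OO$ from $\OO(1)\oplus\OO(1)$, see for instance
\cite[Lemma 7.1]{Honda}, and lifts of Killing vectors which have zeros occur in
the study of null symmetries \cite{DW}.

Section \ref{sec_twistor} recalls the twistor correspondence and proves the
counting rule. The theorem is proved in Section \ref{sec_main}. Section
\ref{sec_inter} is a by--product, on which that proof does not depend. There we
find the normal bundle of every section, and settle a case left open in
\cite[Section 5]{DGT}.

\section{Twistor spaces and vertical symmetries}
\label{sec_twistor}
Let $\mu:\ZZ\rightarrow\CP^1$ be a holomorphic submersion from a complex
three--fold, with an $\OO(2)$--valued symplectic form $\Sigma$ on its fibres.
The normal bundle $N(L)$ of a section $L$ is the restriction to $L$ of the
vertical bundle $\ker d\mu$, so $\Sigma$ identifies $\Lambda^2N(L)$ with
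$\OO(2)$.

Write $M_\C$ for the space of holomorphic sections, and $M^\circ\subset M_\C$
for the set of those with normal bundle $\OO(1)\oplus\OO(1)$. The metric
corresponding to $(\ZZ,\mu,\Sigma)$ is defined on $M^\circ$ by the following
classical results \cite{kodaira,penrose}; see also \cite[Section 3(F)]{HKLR}.
\begin{itemize}
\item If $M^\circ$ is not empty then it is a complex four--manifold, and
\[
T_LM^\circ=H^0(N(L))=H^0(N(L)\otimes\OO(-1))\otimes H^0(\OO(1)).
\]
\item The product of $\Sigma$ on the first factor with a fixed symplectic form
on the second is an ASD Ricci--flat metric $g$. For $\xi,\eta\in T_LM^\circ$,
the three coefficients of $\Sigma(\xi,\eta)\in H^0(\OO(2))$ define a parallel
basis of self--dual two--forms.
\end{itemize}
A Killing vector is tri--holomorphic if it preserves these three forms. Since
$g$ and the forms are defined by $\mu$ and $\Sigma$ alone, a holomorphic flow
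on $\ZZ$ which preserves $\mu$ and $\Sigma$ induces a flow on $M_\C$ whose
generator is a tri--holomorphic Killing vector on $M^\circ$. The induced flow
also preserves the isomorphism class of $N(L)$.

\subsection{Counting zeros}
\begin{lemma}
\label{lem_zeros}
If $N(L)$ has a holomorphic section with exactly $m$ zeros counted with
multiplicity, where $1\leq m<\infty$, then $N(L)\cong\OO(m)\oplus\OO(2-m)$.
\end{lemma}
\noindent{\bf Proof.}
Dividing the section by its zeros gives a line sub--bundle
$\OO(m)\subset N(L)$. The quotient is $\OO(2-m)$, as $N(L)$ has degree two.
The obstruction to splitting this extension lies in $H^1(\CP^1,\OO(2m-2))$,
which vanishes for $m\geq1$.
\koniec

\section{The jump from a translation}
\label{sec_main}
Cover $\CP^1$ by the affine charts $U$ and $\widetilde U$, with coordinates
$\lambda$ and $\tilde\lambda=\lambda^{-1}$. The twistor space of \cite{DGT} is
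obtained from $U\times\C^2$ and $\widetilde U\times\C^2$ by the patching
\begin{equation}
\label{patch}
\widetilde Q=\lambda^{-k}Q,\qquad
\tilde\tau=\lambda^{-2}\big(\lambda^k\tau+aQ^2\big),
\end{equation}
and $\Sigma$ is given on the fibres by
$d\widetilde Q\wedge d\tilde\tau=\lambda^{-2}dQ\wedge d\tau$.
Here\footnote{No case with a jump is left out. If $k=1$ the two bundles in the
theorem coincide. If $k\leq0$ then every $N(L)$ has $\OO(k)$ as a quotient, and
if $k\geq2$ and $a=0$ then every $N(L)$ is $\OO(k)\oplus\OO(2-k)$. In these two
cases $M^\circ$ is empty and there is no metric.} $k\geq2$ and $a\neq0$. As in
\cite{DGT}, the space $M_\C$ contains the jumping lines and is allowed to be
singular.

\begin{theo}[Dunajski--Gundry--Tod]
\label{main_theo}
For the twistor space \eqref{patch} there is a curve $\gamma\subset M_\C$ on
which the normal bundle jumps from $\OO(1)\oplus\OO(1)$ to
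$\OO(k)\oplus\OO(2-k)$: each point of $\gamma$ has the latter normal bundle,
and is a limit of points with the former. The curve $\gamma$ is an orbit of a
flow on $M_\C$ generated by a tri--holomorphic Killing vector $K$ of $g$.
\end{theo}
\noindent{\bf Proof.}
For $c\in\C$, the translation
$(\widetilde Q,\tilde\tau)\mapsto(\widetilde Q+c,\tilde\tau)$ takes the form
\[
(Q,\tau)\longmapsto\big(Q+c\lambda^k,\ \tau-2acQ-ac^2\lambda^k\big)
\]
over $U$. This is holomorphic at $\lambda=0$, so it defines a flow $\Phi_c$ on
all of $\ZZ$. The flow preserves $\mu$ and
$\Sigma=d\widetilde Q\wedge d\tilde\tau$, and therefore induces a
tri--holomorphic Killing vector $K$. Its generator on $\ZZ$ is the vertical
field
\begin{equation}
\label{field}
\KK=\frac{\p}{\p\widetilde Q}
=\lambda^k\frac{\p}{\p Q}-2aQ\frac{\p}{\p\tau},
\end{equation}
which can vanish only over $\lambda=0$.

For $\varepsilon\in\C$ let $L_\varepsilon$ be the section
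\[
(Q,\tau)=(\varepsilon\lambda,\,0),\qquad
(\widetilde Q,\tilde\tau)=(\varepsilon\tilde\lambda^{k-1},\,a\varepsilon^2).
\]
Along $L_\varepsilon$ the field $\KK$ has components
$(\lambda^k,-2a\varepsilon\lambda)$. It thus has one zero if
$\varepsilon\neq0$, and $k$ zeros if $\varepsilon=0$. By Lemma \ref{lem_zeros}
\[
N(L_\varepsilon)\cong\OO(1)\oplus\OO(1)\quad\mbox{for }\varepsilon\neq0,
\qquad N(L_0)\cong\OO(k)\oplus\OO(2-k).
\]
Let $\gamma=\{\Phi_c(L_0):c\in\C\}$. This orbit is a curve, because
$\widetilde Q=c$ on $\Phi_c(L_0)$. The flow preserves normal bundles, and
$\Phi_c(L_\varepsilon)\rightarrow\Phi_c(L_0)$ as $\varepsilon\rightarrow0$, so
the jump takes place at every point of $\gamma$.
\koniec

\subsection{Coordinates on the cone}
\label{sec_cone}
Let us match $\gamma$ and $K$ with the coordinate description in \cite{DGT},
taking $k\geq3$. By \eqref{patch}, on any section
$Q=x_0+x_1\lambda+\dots+x_k\lambda^k$, and
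\begin{equation}
\label{quadratic}
\lambda^k\tau+aQ^2\quad\mbox{is a polynomial in $\lambda$ of degree at most two.}
\end{equation}
A holomorphic $\tau$ with this property exists if and only if the coefficients
of $\lambda^3,\dots,\lambda^{k-1}$ in $Q^2$ vanish, and it is then unique. Thus
$M_\C$ is the Zariski cone of \cite{DGT}, the curve $\gamma$ is the
$x_k$--axis, and $K=\p/\p x_k$.

The metric is computed in \cite{DGT} in the coordinates $(x_0,x_1,x_2,x_k)$,
which are valid on the chart $x_0\neq0$. The bundle $\OO(1)\oplus\OO(1)$ is
spanned by its global sections, so $dx_0$ vanishes nowhere on $M^\circ$. Hence
this chart contains a dense subset of $M^\circ$, and $\gamma$ lies in its
closure.

\section{Intermediate jumps}
\label{sec_inter}
The jumps between $\OO(1)\oplus\OO(1)$ and $\OO(k)\oplus\OO(2-k)$ are studied
in \cite[Section 5]{DGT} by factorising patching matrices case by case. All of
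them are found there for $k\leq6$, but $\OO(3)\oplus\OO(-1)$ is left undecided
for $k=7$. Counting the zeros of $\KK$ shows that it does not occur.

\begin{prop}
\label{prop_all}
Let $k\geq3$. For a section $L$ of \eqref{patch} set
$m=\min(k,\operatorname{ord}_{\lambda=0}Q)$.
\begin{enumerate}
\item If $m\geq1$ then $N(L)\cong\OO(m)\oplus\OO(2-m)$. The value $m=k$ is
taken exactly on $\gamma$.
\item If $m=0$ then $N(L)\cong\OO(2)\oplus\OO$ when the coefficient of
$\lambda^{k-1}$ in the Taylor series of $1/Q$ vanishes, and
$N(L)\cong\OO(1)\oplus\OO(1)$ otherwise.
\item For $n\geq1$, some section has normal bundle $\OO(n)\oplus\OO(2-n)$ if
and only if $n\leq2$ or $k/2\leq n\leq k$.
\end{enumerate}
\end{prop}
\noindent{\bf Proof.}
(1) By \eqref{field} the field $\KK$ has exactly $m$ zeros on $L$, so Lemma
\ref{lem_zeros} applies. The condition $m=k$ says that $Q=x_k\lambda^k$, which
defines $\gamma$ by Section \ref{sec_cone}.

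(2) By the Birkhoff--Grothendieck theorem $N(L)\cong\OO(n)\oplus\OO(2-n)$ for
some $n\geq1$. If $n\geq3$ then every section of this bundle lies in $\OO(n)$
and has a zero. As $\KK$ has none, $n\leq2$. Moreover $n=2$ exactly when some
non--zero section of $N(L)$ vanishes to second order at $\lambda=\infty$.

A normal field $u\,\p_Q+v\,\p_\tau$, with $u$ and $v$ entire, has components
\[
\lambda^{-k}u,\qquad\lambda^{-2}(\lambda^kv+2aQu)
\]
over $\widetilde U$. It vanishes to second order at infinity if and only if $u$
is a polynomial of degree at most $k-2$ and $\lambda^kv+2aQu$ is a constant
$C$. The last equation can be solved for $v$ precisely when $2au\equiv C/Q$
modulo $\lambda^k$. If $C=0$ this forces $u=v=0$. If $C\neq0$ it is compatible
with the bound on the degree of $u$ exactly when $1/Q$ has no $\lambda^{k-1}$
term.

(3) The sections $(Q,\tau)=(\lambda,0)$ and $(1,0)$ give $n=1$ and $n=2$. For
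$k/2\leq n\leq k$ take $(Q,\tau)=(\lambda^n,-a\lambda^{2n-k})$, as in
\cite{DGT}. Conversely, if $n\geq3$ occurs then $n=m\leq k$ by (1) and (2). If
we had $2m<k$, then $\lambda^k\tau+aQ^2$ would vanish at $\lambda=0$ to order
exactly $2m>2$, contradicting \eqref{quadratic}.
\koniec

\subsection{Example with $k=4$}
Put $Q=t+z\lambda+y\lambda^2+w\lambda^3+x\lambda^4$, so that $M_\C$ is the cone
$tw+zy=0$. Where $t\neq0$ the coefficient of $\lambda^3$ in $1/Q$ is
\[
-\frac{w}{t^2}+\frac{2zy}{t^3}-\frac{z^3}{t^4}=\frac{z(3ty-z^2)}{t^4},
\]
a constant multiple of the Gibbons--Hawking potential found in \cite{DGT}. Its
zeros, together with the loci $m=2,3,4$, account for the six cases treated
separately in \cite[Section 5.1]{DGT}.

\end{document}
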